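\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{{}^{\mathsf T}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}

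\title[Algebraic K3 partners]{Algebraic K3 partners for surfaces of geometric genus one which move in a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transcendental lattice of a surface with $p_g=1$ is Hodge isometric to that of a K3 surface. The conjectures of Hodge and Bloch predict that the isometry comes from an isomorphism of transcendental Chow motives. This is proved for minimal surfaces of general type which move in a free ample linear system on a rationally connected log terminal threefold, provided the members of a general pencil are log terminal. The theorem applies to families with $K^2=1,2,3,4$ and cyclic fundamental group of order $K^2$.
\end{abstract}
\maketitle

\centerline{\tt MSC Classification 14C15, 14C30, 14J28, 14J29}

\section{Introduction}

Let $S$ be a complex projective surface with $p_g(S)=1$. Morrison \cite{Mo} showed that there is a K3 surface $X$, now called a \emph{K3 partner} of $S$, with a Hodge isometry $T(S)\cong T(X)$ of transcendental lattices. The surface $X$ is obtained from the surjectivity of the period map, which gives no geometric relation between $S$ and $X$. According to the Hodge conjecture the isometry should be induced by an algebraic cycle on $S\times X$. If $S$ is regular, Bloch's conjecture further predicts that this cycle identifies the two groups of $0$-cycles of degree zero. Both groups are infinite dimensional, by Mumford's theorem. I call $X$ an \emph{algebraic partner} when the isometry is induced by an isomorphism $t(S)\cong t(X)$ of transcendental motives, so that both predictions hold.

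The results in the literature rely on a K3 surface which can be seen in the geometry of $S$. A Todorov surface has an involution with a K3 quotient, and for certain families Laterveer \cite{La} and Zangani \cite{Za} have proved that the quotient map identifies the transcendental motives. For surfaces with $p_g=q=2$, Commelin and Penegini \cite{CP} obtain correspondences with Kummer surfaces from a product-quotient structure. An explicit correspondence for elliptic surfaces with $p_g=q=1$ is given in \cite{EE}. Such extra structure tends to disappear under deformation. For instance, the Todorov surfaces with $K^2=1$ depend on $12$ moduli, while all surfaces with $p_g=K^2=1$ depend on $18$.

In this paper I give a criterion which does not ask for any description of the partner (see Theorem~\ref{main}).

\begin{theorem*}
Let $Y$ be a rationally connected projective threefold with log terminal singularities, and let $L$ be an ample, globally generated line bundle on $Y$. Suppose that
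\begin{enumerate}
\item the general member of $|L|$ is a smooth minimal surface of general type with $p_g=1$;
\item all members of a general pencil in $|L|$ are log terminal.
\end{enumerate}
Then every smooth $S\in|L|$ has an algebraic partner $X$. In particular $\CH_0(S)\cong\CH_0(X)$.
\end{theorem*}

Here is how the hypotheses are used. One lets $S$ move in a net, so that the partners form a family $\cX$ over an open subset of $\bP^2$. No equations for $\cX$ are available, but its Hodge bundle is that of the net, and the residue formula shows that this has degree at most $1$. For a family of K3 surfaces the Hodge bundle determines the canonical class. So the canonical class of $\cX$ over a line has degree at most $-2+1$, and that of the fibre square of $\cX$ over the plane has degree at most $-3+2$. From this I deduce that both varieties are rationally connected. Since a general point of $Y$ lies on a pencil in the net, the fibre product of the net with $\cX$ is then rationally connected too. On such a variety Hodge classes of degree $4$ are algebraic, by Bloch and Srinivas \cite{BS}, and this produces the cycle.

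Hypothesis (2) guarantees that $\cX$ has good fibres over the discriminant of the net, so that these do not contribute to the canonical class. I do not know whether it can be dropped. In practice it is a local calculation (Lemma~\ref{criterion}).

The passage from cohomology to Chow groups by means of a rationally connected fibre square is due to Voisin \cite{V2}, who used it for surfaces with $p_g=0$. Lu \cite{Lu} uses rational connectedness to study codimension two cycles on universal K3 surfaces. Testing rational connectedness on subsheaves of $\Omega^p$ is an idea taken from \cite{CDP}. What is added here is that these tools can be applied to a family known only through its periods.

The examples are in \S\ref{sec:examples}. They comprise all minimal surfaces with $p_g=1$ and $q=0$ for which $K^2=k\le3$ and the torsion group has order $k$, as well as a family with $K^2=4$ and fundamental group $\Z/4$. For arbitrary surfaces with $p_g=1$ the problem remains open.

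\subsection*{Notation and conventions}
Varieties are defined over $\C$. Chow groups and motives have rational coefficients, and so has cohomology unless stated otherwise. A variety is called rationally connected if its smooth projective models are. A surface is \emph{log terminal} if it is normal and has only quotient singularities. The transcendental lattice $T(S)$ is taken in $H^2(S,\Z)$ modulo torsion. The K3 lattice is denoted by $\Lambda$, and a \emph{root} is a vector of square $-2$.

\section{Correspondences}

\subsection{Transcendental motives}

Let $S$ be a smooth projective surface with $q=0$, and let $o$ be a $0$-cycle of degree one. With $D_i$ and $D_i^*$ dual bases of $\Pic(S)_\Q$, put
\[
p_S=\Delta_S-o\times S-S\times o,\qquad \pi_S=p_S-\sum D_i\times D_i^* .
\]
These are symmetric projectors, and $t(S)=(S,\pi_S)$ is the transcendental motive of $S$; see \cite{KMP}. One has $h(S)=\mathbf 1\oplus\bL^{\oplus\rho(S)}\oplus t(S)\oplus\bL^2$. The cohomology of $t(S)$ is $T(S)_\Q$, and its Chow group consists of the $0$-cycles of degree zero. There are no non-zero morphisms between $t(S)$ and $\bL$ in either direction.

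\begin{definition}
A projective K3 surface $X$ is an \emph{algebraic partner} of $S$ if there is an isomorphism $t(S)\to t(X)$ which induces an isometry of $T(S)$ onto $T(X)$. For a surface with Du Val singularities the term refers to its minimal resolution.
\end{definition}

\begin{lemma}\label{special}
Let $\cS\to M$ be a flat projective family of surfaces with $p_g=1$, $q=0$ and at most Du Val singularities, with $M$ irreducible. Suppose that the points whose fibres have an algebraic partner are not contained in a countable union of proper subvarieties. Then every fibre has an algebraic partner.
\end{lemma}

\begin{proof}
Consider the data consisting of a point $m\in M$, a polarized K3 surface $X$, two cycles giving morphisms between $t(S_m)$ and $t(X)$, and rational equivalences showing that these are mutually inverse. They are parametrized by countably many varieties. In one of these, the points giving algebraic partners have an image in $M$ which is not contained in a countable union of proper subvarieties. So, given $0\in M$, one can replace $M$ by a smooth curve through $0$ and assume that the data exist in a family over $M\setminus\{0\}$, inducing an isometry of the generic transcendental lattices.

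The monodromy of the K3 family around $0$ is finite on the generic transcendental lattice, since this holds for $\cS$. It is finite on the orthogonal complement because it fixes a polarization. So the period point has a limit in the period domain, and after a finite base change the K3 family extends over $0$ with at most Du Val singularities (see \S\ref{sec:construction}). After another base change both families have simultaneous resolutions \cite{Ar}, which are smooth proper algebraic spaces over $M$.

Specialization commutes with composition of correspondences and with the cycle class. The limit of a transcendental projector is the sum of a transcendental projector and a projector onto divisor classes. One obtains an isomorphism
\[
t(S_0)\oplus\bL^{\oplus a}\longrightarrow t(X_0)\oplus\bL^{\oplus a}.
\]
Its off-diagonal components vanish, so it gives an isomorphism $t(S_0)\to t(X_0)$. On $T(S_0)$ this acts as the restriction of the generic isometry, and hence maps $T(S_0)$ isometrically onto $T(X_0)$.
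\end{proof}

\subsection{Families with a rationally connected fibre product}

Let $f_i:\cS_i\to U$, $i=1,2$, be smooth projective families of surfaces with $q=0$ over a smooth connected quasi-projective variety. Using a multisection divided by its degree in place of $o$, one obtains a relative correspondence $p_i$ which restricts to $p_S$ on each fibre $S$. The cycle $\sum D_j\times D_j^*$ on the geometric generic fibre is Galois invariant. So there is also a relative correspondence $\pi_i$ which restricts to $\pi_S$ on the very general fibre.

The second part of the following statement is the argument of \cite{V2}.

\begin{prop}\label{spread}
Suppose that $\cW=\cS_1\times_U\cS_2$ is rationally connected.
\begin{enumerate}
\item Every monodromy invariant Hodge class in $H^4(\cW_b)$ is the class of $\Gamma_b$ for some $\Gamma\in\CH^2(\cW)$.
\item If $z\in\CH^2(\cW)$ is homologically trivial on the fibres, then $(p_2\circ z\circ p_1)_b$ is algebraically trivial for all $b\in U$.
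\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be a smooth projective compactification of $\cW$ with simple normal crossing boundary $\bigcup E_j$. Then $\CH_0(W)=\Q$. By \cite[Theorem~1]{BS}, the Hodge classes in $H^4(W)$ are algebraic, and homological and algebraic equivalence agree on $\CH^2(W)$.

By the global invariant cycle theorem \cite{De}, $H^4(W)$ maps onto the invariant part of $H^4(\cW_b)$. Hodge classes lift along surjections of polarizable Hodge structures. This proves (1).

For (2), consider the Leray filtration on $H^4(\cW)$. Relative correspondences preserve it, and act on its graded pieces through their action on the fibres. The operator $P:z\mapsto p_2\circ z\circ p_1$ kills the cohomology of the fibres in degrees below $4$. Since the class of $z$ vanishes on the fibres, $z'=P^4(z)$ is homologically trivial on $\cW$. Moreover $z'_b=P(z)_b$.

The class of the closure of $z'$ is a Hodge class in the kernel of $H^4(W)\to H^4(\cW)$, which is the image of $\bigoplus H^2(E_j)(-1)$. By the theorem on $(1,1)$-classes it is the class of a cycle supported on the boundary. Subtracting that cycle, one gets an extension of $z'$ which is homologically trivial on $W$, and therefore algebraically trivial. Now restrict to $\cW_b$.
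\end{proof}

Let $V_i$ be the local system of lattices on $U$ whose stalk at a very general point is the transcendental lattice of the fibre of $f_i$.

\begin{cor}\label{three}
Let $v:V_1\to V_2$ be an isometry of variations of Hodge structure. Suppose that
\[
\cS_1\times_U\cS_2,\qquad \cS_1\times_U\cS_1,\qquad \cS_2\times_U\cS_2
\]
are rationally connected. Then, for very general $b$, the isometry $v_b$ is induced by an isomorphism $t(S_{1,b})\to t(S_{2,b})$.
\end{cor}

\begin{proof}
Composing $v$ with the orthogonal projection onto $V_1\otimes\Q$ gives an invariant Hodge class of degree $4$. Let $\Gamma$ be a cycle as in Proposition~\ref{spread}(1), and replace it by $\pi_2\circ\Gamma\circ\pi_1$. The transpose $\tr\Gamma$ acts on $V_2$ as the adjoint of $v$, which is $v^{-1}$. Hence $z=\pi_1-\tr\Gamma\circ\Gamma$ is homologically trivial on the fibres.

For very general $b$ one has $z_b=(p_1\circ z\circ p_1)_b$. This is algebraically trivial by Proposition~\ref{spread}(2), and so it is nilpotent by the theorem of Voevodsky and Voisin \cite{Voe,V1}. Thus $\tr\Gamma_b\circ\Gamma_b$ is an automorphism of $t(S_{1,b})$. In the same way $\Gamma_b\circ\tr\Gamma_b$ is an automorphism of $t(S_{2,b})$.
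\end{proof}

\section{The K3 surfaces attached to a net}

Until the end of \S\ref{sec:main} the following is in force.

\begin{ass}\label{assu}
The variety $Y$ is a rationally connected projective threefold with log terminal singularities, and $L$ is an ample, globally generated line bundle. The general member of $|L|$ is a smooth minimal surface of general type with $p_g=1$. All members of a general pencil in $|L|$ are log terminal.
\end{ass}

\subsection{The singular members of a pencil}

Since $Y$ is rationally connected with rational singularities, $H^i(\OO_Y)=0$ for $i>0$. Kodaira vanishing then gives $q(S)=0$ for smooth $S\in|L|$. By duality $H^0(\omega_Y)=H^1(\omega_Y)=0$, so the residue map
\[
H^0(Y,\omega_Y\otimes L)\longrightarrow H^0(S,\omega_S)
\]
is an isomorphism. Let $\Omega$ span the left hand side. For a section $s$ of $L$ with integral zero scheme put
\[
\omega_s=\Res(\Omega/s).
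\]
This is a holomorphic $2$-form on the smooth locus of $\{s=0\}$. It is not identically zero, since otherwise $\Omega/s$ would be a section of $\omega_Y$.

\begin{lemma}\label{local}
Let $S_t=\{s_0+ts_1=0\}$ be a general pencil, with $S_0$ singular.
\begin{enumerate}
\item The Hodge norm of $\omega_{s_0+ts_1}$ is bounded away from zero as $t\to0$.
\item The monodromy on $H^2(S_t)$ around $t=0$ has finite order. It is a product of reflections in roots which are orthogonal to the canonical class and to the limit period.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $S_0$ is normal and connected, hence integral. Near a smooth point of $S_0$ the forms converge to $\omega_{s_0}\neq0$. This gives (1).

All members are smooth along the base curve of the pencil. Near a singular point of $S_0$ the parameter $t$ is therefore a function on $Y$, and it defines a $\Q$-Gorenstein smoothing of a quotient singularity. By \cite[\S3]{KSB}, either the point is Du Val, or the smoothing is induced from the family
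\[
\{\xi\eta=P(\tau^n)\}/\mu_n ,
\]
where $P$ runs through the monic polynomials of a fixed degree. A general point of a component of the discriminant of this family corresponds either to a node, or to the singularity $\{\xi\eta=\tau^n\}/\mu_n$. The Milnor fibre of the latter is a rational homology ball, and it does not contribute to the monodromy on rational cohomology.

In both cases the monodromy is thus a product of Picard--Lefschetz reflections in roots lying in the Milnor lattices. These lattices are negative definite, so the order is finite. They are orthogonal to the canonical class, which is torsion on the Milnor fibres. Finally, $S_0$ has quotient singularities, hence Du Bois singularities, and so the image of $H^2(S_0,\C)$ in the limit Hodge structure contains the $(2,0)$-part \cite{St}. That image is orthogonal to the vanishing cycles.
\end{proof}

\subsection{Construction of the family}\label{sec:construction}

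I recall the period theory of polarized K3 surfaces; see \cite[Chapters~5, 6]{Hu1} and \cite{BW,AE}. Let $h\in\Lambda$ be primitive with $h^2>0$, let $D$ be a component of the period domain of $h^\perp$, and let $G\subset O(\Lambda)$ be the stabilizer of $h$ and $D$. For $p\in D$ let $W(h,p)$ be the finite group generated by the reflections in the roots orthogonal to $h$ and $p$.

Polarized K3 surfaces of degree $h^2$ with at most Du Val singularities form a separated Deligne--Mumford stack $\cM$ with coarse space $G\backslash D$. There is a morphism $[D/G]\to\cM^{\rm an}$. It identifies the locus where $W(h,p)$ is trivial with the locus of smooth surfaces. If $N$ is a small invariant neighbourhood of $p$, then $[N/W(h,p)]\to\cM^{\rm an}$ factors through the manifold $N/W(h,p)$, which is the deformation space of the singular polarized surface. This last fact is what allows one to fill in fibres without a base change.

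Fix a general net $B\cong\bP^2$ in $|L|$. Let $B^*\subset B$ be the locus of smooth members, and let $\cS\to B^*$ be the universal surface. Let $V$ be its local system of generic transcendental lattices. A general line in $B$ is a general pencil of $|L|$. So there is an open set $B^\circ\supset B^*$ with finite complement in $B$, such that $B^\circ\setminus B^*$ is a smooth curve and each of its points lies on a transversal line to which Lemma~\ref{local} applies.

\begin{prop}\label{family}
There is a flat projective family $g:\cX\to B^\circ$ of K3 surfaces with at most Du Val singularities, having the following properties.
\begin{enumerate}
\item The family is smooth over a dense open set $U\subset B^*$. There its variation of generic transcendental lattices is Hodge isometric to $V$.
\item One has $\omega_{\cX/B^\circ}\cong g^*\OO(e)$ with $e\le1$.
\item Let $\ell\subset B$ be a line which meets $B^*$ and has at most one point outside $B^\circ$. Then the period map is not constant on $\ell$.
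\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth member $S$, and let $T$ be the orthogonal complement of $K_S$ in $H^2(S,\Z)$ modulo torsion. By Noether's formula $T$ has signature $(2,19-K_S^2)$. It is even because $K_S$ is characteristic. Being the complement of one vector in a unimodular lattice, it has cyclic discriminant group. Monodromy fixes $K_S$, and hence acts trivially on this group.

Since $\rk\Lambda-\rk T\ge2$ exceeds the number of generators of the discriminant group, $T$ has a primitive embedding in $\Lambda$ \cite[Corollary~1.12.3]{Ni}. Extend the monodromy to $\Lambda$ by the identity on $T^\perp$, and choose $h\in T^\perp$ with $h^2>0$. By Lemma~\ref{local}(2),
\begin{equation}\label{weyl}
\parbox{0.8\textwidth}{the local monodromy at each point of $B^\circ\setminus B^*$ belongs to $W(h,p)$, where $p$ is the limit period.}
\end{equation}

Next I modify these choices so that no root is orthogonal to both $V$ and $h$. The roots with this property form a finite root system $R$, stable under monodromy. Choose positive roots in $R$, and let $\sigma$ be their sum. Replace each monodromy transformation $\gamma$ by the unique element of $W(R)\gamma$ which preserves the positive roots. The result is again a representation. It has not changed on $V$, and it fixes $h'=mh+\sigma$.

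The walls in the positive cone of the hyperbolic lattice $V^\perp$ are locally finite. So for $m\gg0$ a root orthogonal to $V$ and $h'$ would lie in $R$ and be orthogonal to $\sigma$, which is impossible. The new local monodromy still lies in $W(h,p)$, since this group contains $W(R)$. It fixes $h'$, and isotropy groups in a finite reflection group are generated by reflections. Hence it lies in $W(h',p)$. Replacing $h$ by the primitive vector on the ray of $h'$ therefore preserves \eqref{weyl}.

The periods of $V$ now define a holomorphic map $B^*\to[D/G]\to\cM^{\rm an}$. Near a point of $B^\circ\setminus B^*$ it factors through $N/W(h,p)$, by \eqref{weyl}, and so it extends over that point. The induced map $B^\circ\to G\backslash D$ is algebraic by Borel's theorem \cite{Bo}. Its lift to $\cM$, which has finite stabilizers, is then algebraic by Riemann's existence theorem. This gives $\cX$. No root is orthogonal to $h$ and to a very general period, so (1) holds.

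For (2), put $\lambda=g_*\omega_{\cX/B^\circ}$. This is a line bundle $\OO(e)$ on $B^\circ$, and $\omega_{\cX/B^\circ}=g^*\lambda$. Over $B^*$ it is the Hodge bundle of $V$. The form $\omega_s$ is homogeneous of degree $-1$ in $s$, so it defines a nowhere vanishing section of $\lambda(-1)$ over $B^*$. A local generator of $\lambda$ on $B^\circ$ has locally bounded Hodge norm, as one sees on a simultaneous resolution. By Lemma~\ref{local}(1) the inverse of the section $\omega_s$ extends to a holomorphic section of $\lambda^{-1}(1)$ on a general line. Hence $1-e\ge0$.

For (3), choose $o\in\ell$ such that $\ell\setminus\{o\}\subset B^\circ$, and suppose that the period is a constant $p$ along $\ell$. The fundamental group of $(\ell\cap B^*)\setminus\{o\}$ is generated by loops around points of $B^\circ\setminus B^*$. By \eqref{weyl} these act through $W(h,p)$, which fixes every vector on the line $p$. So the class of the holomorphic $2$-form of a smooth member of $\ell$ is monodromy invariant. By the global invariant cycle theorem it is the restriction of a holomorphic $2$-form on a smooth projective model of the total space of the pencil. That model is birational to $Y$ and has no such forms.
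\end{proof}

\section{Rational connectedness of the fibre powers}

\begin{prop}\label{rc}
The following varieties are rationally connected:
\begin{enumerate}
\item the threefold $g^{-1}(\ell)$, for a general line $\ell\subset B$;
\item the sixfold $\cX\times_{B^\circ}\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=1$ and $\Pi=\ell$ in the first case, $k=2$ and $\Pi=B^\circ$ in the second. Thus $\Pi$ is $\bP^k$ up to codimension two. Let $\bar Z$ be the $k$-fold fibre power of $\cX$ over $\Pi$, and let $f:Z\to\Pi$ be the open part where the projection is smooth. The variety $\bar Z$ is normal and $\bar Z\setminus Z$ has codimension at least two, so $f_*\OO_Z=\OO_\Pi$. The fibres of $f$ are integral, and
\begin{equation}\label{canonical}
\Omega^{2k}_{Z/\Pi}\cong f^*\OO(ke),\qquad ke\le k .
\end{equation}
A general fibre $F=f^{-1}(b)$ is a smooth K3 surface or the square of one.

Suppose that $Z$ is not rationally connected. Let $\varphi:Z\dashrightarrow R$ be its maximal rationally connected fibration, with $R$ smooth and projective of dimension $r>0$. Then $R$ is not uniruled \cite{GHS}, and so $K_R$ is pseudo-effective \cite{BDPP}. The map $\varphi$ is defined outside codimension two. Let $\cN$ be the line bundle on $Z$ which extends $\varphi^*K_R$, with its non-zero map
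\[
\eta:\cN\longrightarrow\Omega^r_Z .
\]
The values of $\eta$ are decomposable. The degree of $\cN$ is non-negative on the members of any covering family of complete curves in the domain of $\varphi$.

Put $j=\dim\varphi(F)$ and $i=r-j$. For the filtration of $\Omega^r_Z$ by the number of factors coming from $\Pi$, the leading term of $\eta$ is a non-zero map
\[
\bar\eta:\cN\longrightarrow f^*\Omega^i_\Pi\otimes\Omega^j_{Z/\Pi}.
\]
A non-zero component of $\bar\eta|_F$ is a map $\alpha:\cN|_F\to\Omega^j_F$. At a general point it is decomposable, and its kernel is the tangent space to the fibre of $\varphi|_F$.

\smallskip
\noindent\emph{Step 1: $\cN\cong f^*\OO(a)$ with $a\ge0$.}
General complete intersection curves in the fibres lie in the domain of $\varphi$, so $\cN|_F$ has non-negative degree. By Yau's theorem $F$ has a Ricci-flat metric with holonomy $SU(2)^k$, for which $\Omega^j_F$ is Hermite--Einstein of slope zero. Hence $\alpha$ identifies $\cN|_F$ with a parallel line subbundle. The group $SU(2)^k$ has no non-trivial characters, so $\cN|_F$ is trivial and $\alpha$ is a holomorphic $j$-form on $F$.

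Since the fibres of $f$ are integral, it follows that $\cN\cong f^*\OO(a)$ for some $a$. The part of $\bar Z$ over a general line of $\Pi$ is projective. A general complete intersection curve in it lies in the domain of $\varphi$ and dominates the line. Therefore $a\ge0$.

\smallskip
\noindent\emph{Step 2: $j=2k$.}
The fibre $F$ has no holomorphic forms of odd degree. If $j=0$, then $\Pi$ dominates $R$, which is impossible as $R$ is not uniruled. Suppose that $k=2$ and $j=2$. Then $\alpha=c_1\omega_1+c_2\omega_2$, where $\omega_1$ and $\omega_2$ come from the two factors of $F$. From $\alpha\wedge\alpha=0$ one gets $c_1c_2=0$. So the fibres of $\varphi|_F$ are tangent to exactly one of the two factors. But the involution which exchanges the factors preserves $F$, and it preserves the fibration $\varphi$, which is canonical. This is a contradiction.

\smallskip
\noindent\emph{Step 3: the periods are constant along a pencil of lines.}
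By \eqref{canonical} and the first two steps, $\bar\eta$ is the pull-back of a non-zero section
\[
\beta\in H^0\bigl(\bP^k,\Omega^i_{\bP^k}(ke-a)\bigr),\qquad ke-a\le k .
\]
Since $\Omega^k_{\bP^k}=\OO(-k-1)$, one has $i<k$. So either $i=0$, or $k=2$, $i=1$ and $\beta\in H^0(\Omega^1_{\bP^2}(2))$. In the latter case $\beta=x_0\,dx_1-x_1\,dx_0$ in suitable coordinates, and $\ker\beta$ is tangent to the lines through a point $o$. In the former case put $\ker\beta=T_\Pi$.

For general $b$ the leading term $\bar\eta$ vanishes nowhere on $F$. At each point of $F$ the decomposable form $\eta$ therefore defines an $r$-dimensional space of cotangent vectors which maps onto $\Omega^1_F$, the kernel being spanned by the factors of $\beta$. The annihilators of these spaces form a subbundle of $T_Z|_F$ which maps isomorphically onto $\ker\beta_b\otimes\OO_F$. So every vector in $\ker\beta_b$ lifts to a holomorphic vector field along $F$, and its Kodaira--Spencer class vanishes.

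The period map is thus constant on a general line of $B$, or on a general line through $o$. Either possibility contradicts Proposition~\ref{family}(3).
\end{proof}

\section{Comparing the motives}\label{sec:main}

\begin{theorem}\label{main}
Under Assumption~\ref{assu}, every member of $|L|$ with at most Du Val singularities has an algebraic partner.
\end{theorem}

\begin{proof}
Restrict $\cS$ and $\cX$ to the open set $U$ of Proposition~\ref{family}. I check that the three fibre products in Corollary~\ref{three} are rationally connected.

The net defines a dominant rational map from $Y$ to the dual plane of $B$. So the members through a general point $y\in Y$ form a general line $\ell_y\subset B$, and two general points lie on exactly one member. Hence $\cS\times_U\cS$ is birational to $Y\times Y$, which is rationally connected.

The fibre of the projection $\cS\times_U\cX\to Y$ over a general point $y$ is $g^{-1}(\ell_y\cap U)$. This is rationally connected by Proposition~\ref{rc}(1). Since $Y$ is rationally connected, so is $\cS\times_U\cX$, by \cite{GHS}. For $\cX\times_U\cX$ one has Proposition~\ref{rc}(2).

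Corollary~\ref{three} now shows that $X_b$ is an algebraic partner of $S_b$ for very general $b\in B$. As $B$ is a general net, Lemma~\ref{special} completes the proof.
\end{proof}

The theorem allows one to transfer results from K3 surfaces. Here is an instance.

\begin{cor}\label{isometric}
Let $S$ and $S'$ be surfaces with algebraic partners. Every Hodge isometry $T(S)_\Q\to T(S')_\Q$ is induced by an algebraic cycle, and if one exists then $t(S)\cong t(S')$.
\end{cor}

\begin{proof}
One may replace $S$ and $S'$ by their partners. By Witt's theorem the isometry extends to a Hodge isometry of the rational second cohomology groups. Such an isometry between projective K3 surfaces is algebraic \cite{Bu}, and the two surfaces have isomorphic Chow motives \cite{Hu2}. The isomorphism restricts to the transcendental parts.
\end{proof}

\section{Surfaces with cyclic fundamental group}\label{sec:examples}

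\subsection{Log terminal pencils}

Let $L$ be ample and globally generated on a normal projective threefold $Y$, and let $\phi:Y\to\bP^N$ be the corresponding finite morphism. At a smooth point $p$ put $K_p=\ker d\phi_p$.

\begin{lemma}\label{criterion}
Suppose that the following hold.
\begin{enumerate}
\item At each smooth point $p$ one has $\dim K_p\le2$. In case of equality, some section of $L$ which is singular at $p$ has non-zero Hessian on $K_p$.
\item Each singular point of $Y$ is of type $\frac1n(1,-1,-1)$. In suitable eigencoordinates $(\xi,\eta,\tau)$ with these weights, some member of $|L|$ is given by $\xi\eta+\tau^n=0$.
\end{enumerate}
Then all members of a general pencil are log terminal. If $L$ is very ample, it suffices that the singular points of $Y$ are of the type in {\rm(2)}.
\end{lemma}

\begin{proof}
Consider the pairs $(p,S)$ with $p$ a smooth point of $Y$ at which $S\in|L|$ is singular. Let $I$ be a component of this set which dominates a divisor in $|L|$. Let $C$ be its image in $Y$, of dimension $c$, and let $p\in C$ be general. As $\phi$ is finite, $d\phi_p$ is injective on $T_pC$. On the other hand
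\[
N-1\le\dim I\le c+N-1-\rk d\phi_p .
\]
It follows that $\rk d\phi_p=c$, that $T_pY=T_pC\oplus K_p$, and that $I\to|L|$ is generically finite onto its image. A general pencil only meets the images of general points $(p,s)$ of such components.

Over a general $p$, the variety $I$ consists of all $s$ for which $s|_C$ is singular at $p$. Since $I\to|L|$ is generically unramified, the Hessian of $s$ is non-degenerate on $T_pC$. The derivative of $\phi$ in the directions of $K$ vanishes identically along $C$, so $T_pC$ and $K_p$ are orthogonal for the Hessian. By (1), either $c\ge2$, or $c=1$ and the Hessian of a general $s$ is non-zero on $K_p$. In both cases its rank is at least $2$. The singularity is isolated, and so it is of type $A_m$.

A general pencil has one member through a given singular point of $Y$, and this is general among the members through that point. If the Hessian of an invariant function in $(\xi,\eta)$ is non-degenerate, the equivariant splitting lemma writes it as $\xi\eta+u(\tau^n)$. That non-degeneracy and the condition $u'(0)\neq0$ are open. By (2) the general member through the point is therefore $\{\xi\eta+\tau^n=0\}/\mu_n$, a quotient singularity.

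If $L$ is very ample, then $K_p=0$ at smooth points. At a singular point there is a section congruent to $\xi\eta+\tau^n$ modulo the square of the maximal ideal of $Y$. Its critical point in $(\xi,\eta)$ is $O(\tau^{n+1})$, and so $u'(0)=1$.
\end{proof}

\subsection{Quotients of complete intersections}

Each example is the quotient $S=\tilde S/\mu_k$ of a simply connected complete intersection by a free action. One has $K_{\tilde S}=\OO(1)$, $K_{\tilde S}^2=k^2$ and $p_g(\tilde S)=2k-1$. So $K_S$ is ample, $K_S^2=k$, $p_g(S)=1$ and $q(S)=0$.

\begin{example}\label{first}
Let $k=1,2,3$. Take a weighted projective space with coordinates $(x,y_1,y_2,z_1,z_2)$, on which $\zeta\in\mu_k$ acts by $(x,y,z)\mapsto(x,\zeta y,\zeta^{-1}z)$. The surface $\tilde S$ is cut out by two invariant forms of degree $d$, as in the table. A symbol such as $x^2y^2$ stands for all monomials of that shape.
\[
\begin{array}{c|c|c|l|c}
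k&\text{space}&d&\text{invariant monomials}&n_y,\ n_z\\ \hline
1&\bP(1,2,2,3,3)&6&x^6,\ x^4y,\ x^2y^2,\ y^3,\ x^3z,\ xyz,\ z^2&2,\ 3\\
2&\bP(1,1,1,2,2)&4&x^4,\ x^2y^2,\ y^4,\ xyz,\ z^2&2,\ 4\\
3&\bP^4&3&x^3,\ y^3,\ xyz,\ z^3&3,\ 3
\end{array}
\]
Let $P$ be the quotient of the ambient space by $\mu_k$. Away from the point $y=z=0$ it is singular only along the lines $x=z=0$ and $x=y=0$. The transversal types are $\frac1n(1,-1,-1)$, with $n=n_y$ and $n=n_z$ respectively.

The listed monomials embed $P$. Indeed, in the chart $y_1=1$ they include $y_2$, $x^{n_y}$, $xz$ and $z^{n_y}$, which generate the ring of invariants. In the chart $z_1=1$ they include $z_2$, $x^{n_z}$, $xy$ and $y^{n_z}$. In the chart $x=1$ they include $y^k$, $yz$ and $z^k$.

Let $Y$ be a general hyperplane section of $P$, and let $L$ be the hyperplane bundle. Then $Y$ avoids the point $y=z=0$ and meets the two lines transversally, so Lemma~\ref{criterion} applies. It is a quotient of a Fano threefold with quotient singularities, and hence is rationally connected \cite{Zh}. Thus Assumption~\ref{assu} holds.
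\end{example}

\begin{example}\label{second}
Let $k=4$. Take $\bP^6$ with coordinates $(x,y_1,y_2,u_1,u_2,z_1,z_2)$, on which $\mu_4$ acts with weights $0,1,2,3$ on $x,y,u,z$. The surface $\tilde S$ is cut out by two quadrics of weight $0$,
\[
Q_i=a_ix^2+\alpha_i(u)+b_i(y,z),\qquad i=1,2,
\]
with $b_i$ bilinear, and by two quadrics of weight $2$. The latter are combinations of $xu$, $y^2$ and $z^2$. Let $\tilde Y$ be defined by general $Q_1$, $Q_2$ and one general quadric $Q_3$ of weight $2$, and put $Y=\tilde Y/\mu_4$.

The points of $\bP^6$ with non-trivial stabilizer form the plane $y=z=0$ and the space $x=u=0$. On the plane, $Q_1=Q_2=0$ is a finite set on which $xu\neq0$, so $\tilde Y$ avoids the plane. In particular the quadrics of weight $2$ have no base points on $\tilde Y$. They generate an ample line bundle $L$ on $Y$.

In the space $x=u=0$, the equations $b_1=b_2=0$ define four lines: $y=0$, $z=0$, and two lines joining these. The quadric $Q_3$ meets them transversally in eight points. At these points $\tilde Y$ is smooth, with local coordinates $(x,u_1,u_2)$, and elsewhere it is smooth by Bertini's theorem. So $\tilde Y$ is a smooth Fano threefold and $Y$ is rationally connected. The singularities of $Y$ have type $\frac14(1,-1,-1)$ on the first two lines and $\frac12(1,1,1)$ on the other two.

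I check condition (2) of Lemma~\ref{criterion}. At a point of index $2$ one has $y\neq0$ and $z\neq0$, so the monomials $y^2$, $z^2$ immerse the space $x=u=0$ there. Some combination of them has the same $1$-jet as $b_1$. On $\tilde Y$ its quadratic part is $-a_1x^2-\alpha_1(u)$, which is non-degenerate.

At a point of index $4$, say $y=0$ and $z=z^0$, take the section $xu_1+b_1(y,z^0)^2$. On $\tilde Y$ one has $b_1(y,z^0)=-a_1x^2-\alpha_1(u)$ up to higher order terms. So the section is $xu_1$ plus terms of order at least $4$, and the coefficient of $u_2^4$ is $\alpha_1(0,1)^2\neq0$. The splitting lemma brings it into the required form.

For condition (1), let $p$ be a point with trivial stabilizer, so that $(x,u)\neq0$ and $(y,z)\neq0$. Working on the affine cone, $K_p$ is the space of vectors $v=(v_x,v_y,v_u,v_z)$ with
\[
y\cdot v_y=0,\qquad z\cdot v_z=0,\qquad xv_u+v_xu=0,\qquad dQ_1(v)=dQ_2(v)=0,
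\]
where the dot is the symmetric product. The vectors in $K_p$ with $v_y=v_z=0$ form a space of dimension at most one. For $x\neq0$ this follows from the third equation. For $x=0$ one has $v_x=0$, and $v_u=u$ is excluded because $\alpha_1$ and $\alpha_2$ have no common zero. This settles the case where $y\neq0$ and $z\neq0$.

Suppose that $y=0$; the case $z=0$ is symmetric. Then $v_z=0$, and $Q_1=Q_2=0$ forces $x\neq0$. The first three equations define a space of dimension $3$, on which $dQ_1$ is non-zero because $b_1$ is non-degenerate. So $\dim K_p\le2$. In case of equality $K_p$ contains a vector with $v_y\neq0$, on which the Hessian of $y_1^2$ or of $y_2^2$ does not vanish. Hence Assumption~\ref{assu} holds.
\end{example}

\begin{cor}\label{families}
Let $S$ be a minimal surface of general type with $p_g=1$ and $q=0$. Then $S$ has an algebraic partner in each of the following cases:
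\begin{enumerate}
\item $K_S^2=1$;
\item $K_S^2=2$ and the torsion group of $S$ is $\Z/2$;
\item $K_S^2=3$ and the torsion group of $S$ is $\Z/3$;
\item $K_S^2=4$ and the canonical model of $S$ is a free quotient of an intersection of four quadrics of the shape in Example~\ref{second}.
\end{enumerate}
\end{cor}

\begin{proof}
In the first three cases the canonical model of $S$ has the shape in Example~\ref{first}, with $k=K_S^2$. This is due to Catanese \cite{Ca} for $k=1$, to Catanese and Debarre \cite{CD} for $k=2$, and to Murakami \cite{Mu} for $k=3$. In each case the equations vary in an irreducible parameter space. Theorem~\ref{main} applies to general equations, and Lemma~\ref{special} gives the result for all of them.
\end{proof}

The global Torelli theorem fails for surfaces with $p_g=K^2=1$, since their period map has degree at least two \cite{Ca}. By Corollaries~\ref{isometric} and~\ref{families}, the surfaces in one fibre of that map nevertheless have isomorphic Chow motives.

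\end{document}
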